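# Avoiding the Birman–Series set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every embedded disk on a closed hyperbolic surface contains a smaller disk that no simple complete geodesic enters. We find how small the second disk may have to be: in genus $g$, inside a disk of radius $\rho$, the optimal radius is $\exp(-\Theta(g^2+g\log\frac1\rho))$. We also give sharp bounds, uniform over moduli space, for the area of a neighborhood of the Birman–Series set, and we show that in infinite genus this set can have interior points.

## 1. Introduction

Closed geodesics pass arbitrarily close to every point of a closed hyperbolic surface. Simple ones do not: Birman and Series [2] proved that the union $BS(X)$ of all simple complete geodesics of $X$ is nowhere dense. Their proof counts simple arcs, with constants that depend on the metric. It is natural to ask what remains of the theorem when the surface is allowed to degenerate and its genus to grow.

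Let $\delta(g,\rho)$ be the supremum of the numbers $\delta$ such that every embedded disk of radius $\rho$, on every closed hyperbolic surface $X$ of genus $g$, contains a disk of radius $\delta$ disjoint from $BS(X)$. Following their earlier work [4], Buser and Parlier [5] proved that this number is positive. Their explicit estimate is exponential in $g$ when the systole is bounded below, and far weaker when there are many short geodesics. In the other direction, they recently showed [6] that $\delta(g,\rho)=O(g^{-2/3})$ along a sequence of genera. We determine the order of $\log\delta(g,\rho)$ in both variables.

**Theorem 1.1.** *There are absolute constants $C,c>0$ such that, for all $g\ge2$ and $0<\rho\le\frac12$,*
$$
\exp\Big(-Cg\big(g+\log\tfrac1\rho\big)\Big)\le\delta(g,\rho)\le\exp\Big(-cg\big(g+\log\tfrac1\rho\big)\Big).
$$
*Moreover, for each $R>0$ there is $c_R>0$ such that, in every large genus, some surface has an embedded disk of radius $R$ in which the Birman–Series set is $e^{-c_Rg^2}$-dense.*

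The square of the genus is caused by short geodesics, which can make the Birman–Series set vastly denser than it is on any thick surface. This can be read from the following estimate, which gives the lower bound in Theorem 1.1.

**Theorem 1.2.** *Let $X$ be a closed hyperbolic surface of genus $g$ with $\kappa$ primitive closed geodesics shorter than $10^{-4}$. For $0<\varepsilon<1$, the $\varepsilon$-neighborhood of $BS(X)$ has area at most*
$$
e^{Cg}\,\varepsilon^{c/(\kappa+1)},
$$
*where $C,c>0$ are absolute.*

Since $\kappa\le3g-3$, the area is always at most $e^{Cg}\varepsilon^{c/g}$. Corollary 4.1 shows that both the factor and the exponent have the right order. Running our construction forever gives the following.

**Corollary 1.3.** *There is a complete hyperbolic surface with two ends, built from pairs of pants with bounded cuffs, that contains a disk in which every point lies on a simple complete geodesic.*

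Theorem 1.1 is about the worst disk, not about the largest gap on a whole surface. We have not tried to make the constants explicit.

Both bounds come from one observation. A geodesic must be aimed very precisely to enter a thin collar, and it is rewarded with as much freedom when it comes out. The two halves of a geodesic through a given point share one direction, so the freedom of each half can pay for the aim of the other. We show that this exchange can be sustained through about $g$ collars of depth about $g$, and no further.

Several ingredients are borrowed. Coding simple arcs by intersection numbers is the method of Birman and Series, made quantitative in [5]. The count of twists in a collar appears in the work of Mirzakhani [8] and Arana-Herrera–Athreya [1]. Making arcs simple in a finite cover is a classical device, also used in [5]. The exchange of freedom imitates the familiar pair of Cantor sets, with digits vanishing on alternating blocks, whose sum is an interval. Our use of random parameters to force two Cantor sets to meet is in the spirit of Moreira and Yoccoz [7].

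## 2. Preliminaries

### 2.1. Definitions and notations

Surfaces are orientable. The letters $C,c$ denote positive absolute constants that may change from line to line, and the constants in $O(\cdot)$ and $\asymp$ are absolute unless stated otherwise. A geodesic is *simple* if it has no transverse self-intersection. The geodesic representative of an embedded curve or arc is simple.

A simple closed geodesic of length $\ell$ has an embedded *standard collar* of width $\operatorname{arcsinh}(1/\sinh\frac\ell2)$. We call a primitive closed geodesic *short* if $\ell<10^{-4}$. Short geodesics are simple, they have disjoint standard collars, and there are at most $3g-3$ of them [3, Chapter 4].

### 2.2. Setup

Around a geodesic of $\mathbb H$, called the axis, we use Fermi coordinates $(r,\tau)$, in which the metric is $dr^2+\cosh^2r\,d\tau^2$. We call $\tau$ the *foot* of a point.

**Lemma 2.1.** *Suppose a lift of a simple complete geodesic enters the interior of a lifted standard collar. Then it meets the axis or is asymptotic to it. Along it, $r$ is monotone and $|\dot r|\ge\tanh|r|$. On any subarc where $|r|\ge r_0\ge1$, the foot varies by at most $Ce^{-2r_0}$.*

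*Proof.* The feet of a geodesic at distance $a>0$ from the axis fill an interval of length $2\operatorname{arcsinh}(1/\sinh a)$. If $a$ is less than the collar width, this exceeds $\ell$, and the geodesic crosses its own translate. So the distance is zero. Clairaut's integral $\dot\tau\cosh^2r$ then has absolute value at most $1$. This gives $|\dot r|\ge\tanh|r|$ and $|d\tau/dr|\le1/(\cosh r\sinh|r|)$. ∎

For a half-plane $H$, let $I(H)$ be its ideal boundary. Taking feet on $\partial H$ gives a coordinate $\tau_H$ on $I(H)$. Suppose $p\notin H$ is at distance $t$ from $H$, and let $\theta$ be the visual angle at $p$. With both coordinates centered on the perpendicular from $p$,
$$
\tan\frac\theta2=e^{-t}\tanh\frac{\tau_H}2. \tag{1}
$$
Similarly, suppose $H'\subset H$ and the boundaries are at distance $u$. With both coordinates centered on the common perpendicular,
$$
\tanh\frac{\tau_H}2=e^{-u}\tanh\frac{\tau_{H'}}2. \tag{2}
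$$
Both formulas are immediate in the upper half-plane, with concentric semicircles as boundaries. For $u\ge1$, the interval $I(H')$ therefore has $\tau_H$-length $\asymp e^{-u}$, and it is centered at the foot of the common perpendicular.

## 3. Proof of the main result

### 3.1. A short description of the method

Following a geodesic from a point for time $t$ amounts to knowing its direction to accuracy $e^{-t}$, so we may think of time as counting digits. Crossing the collar of a geodesic of length $e^{-w}$ takes time about $2w$. The first $w$ digits are forced, since the geodesic must reach the core. The next $w$ are free, since it may twist any number of times.

For the lower bound, we show that essentially at most half of the digits of a simple arc are free. That alone is not enough to leave a gap. However, either the arc goes deep into a collar, where it has spent digits not yet returned, or it soon runs out of new collars.

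For the upper bound, we send the two halves of a geodesic down two chains of collars. The forced digits of each half fall on the free digits of the other. A second device lets us increase the depth of the collars along the way.

### 3.2. Counting simple arcs

Let $\sigma_1,\dots,\sigma_\kappa$ be the short geodesics of $X$, with lengths $\ell_i$. Define $w_i$ by $\ell_i\cosh w_i=\frac1{100}$, so that $e^{w_i}\asymp1/\ell_i$. Let $A_i$ be the open $w_i$-neighborhood of $\sigma_i$, and put $X_0=X\setminus\bigcup A_i$. The *depth* of a point is its distance to $X_0$. The injectivity radius on $X_0$ is at least $c$, and distinct lifts of the $A_i$ are more than distance $1$ apart.

On each $\partial A_i$ choose two points that are mirror images in $\sigma_i$. Extend these to a maximal $\frac1{10}$-separated subset of $X_0$, which has $O(g)$ points, and take its Voronoi decomposition.

Points of $A_i$ are closest to one of the two points chosen on $\partial A_i$. Hence the only edges that enter $A_i$ are $\sigma_i$ and a perpendicular to it, which we call the *seam*. Erase $\sigma_i$, merging two cells. The merged cell and the seam form an annulus $\hat A_i$, which lies within distance $\frac1{10}$ of $A_i$.

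All other edges are called *ordinary*. They lie in $X_0$ and have bounded length. Every cell is a polygon with boundedly many sides, and a segment of length $u$ crosses at most $C(1+u)$ ordinary edges. An arc through a vertex or along an edge will be pushed slightly to its left.

A *trunk* is an embedded subarc of a simple complete geodesic with both ends on ordinary edges. Its *type* is the sequence of lifted edges that a lift meets, up to deck transformations.

**Lemma 3.1.** *Consider the trunks of length at most $\lambda$ for which the sum of the $w_i$, over the collars they cross, is at most $W$. They have at most $e^{Cg+\lambda/4+W/2}$ types. In particular, the trunks of length at most $\lambda$ have at most $e^{Cg+\lambda/2}$ types.*

*Proof.* The edges cut a trunk into chords, each joining two different sides of a cell. Disjoint chords in a polygon are determined by the number joining each pair of sides. So the type is determined by:

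* the chord numbers for the $O(g)$ pairs of sides that include an ordinary edge;
* the number $m_i$ of chords from seam to seam in each $\hat A_i$;
* the positions of the two ends.

Suppose the trunk meets ordinary edges $\nu$ times. Then the numbers in the first item have sum at most $2\nu$, and there are at most $(Cg\nu)^2$ choices for the ends.

Let $\nu_i$ be the number of chord ends on $\partial\hat A_i$, so that $\sum\nu_i\le2\nu$. Let $S$ be the set of collars crossed, and let $\tau_i$ be the total distance traveled by the foot during the crossings of $A_i$. By Lemma 2.1, every visit to $A_i$ is a crossing, and outside $A_i$ the foot moves by $O(\ell_i)$ during each visit to $\hat A_i$. Thus
$$
m_i\le\tau_i/\ell_i+C\nu_i .
$$

A crossing in which the foot moves by $\tau$ has length $D$ with $\cosh D=\cosh^2w_i\cosh\tau+\sinh^2w_i$. So $D\ge\tau$ and $D\ge2w_i+\tau-C$. The part of the trunk in $X_0$ has length at least $c\nu-C$. Therefore
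$$
\lambda\ge c\nu+\sum_{i\in S}(2w_i+\tau_i)-Cg,
$$
and so
$$
Cg+\frac\lambda4+\frac W2\ \ge\ \frac c4\nu+\sum_{i\in S}\Big(w_i+\frac{\ell_i}4(m_i-C\nu_i)_+\Big)=:E .
$$

It is enough to show that the sum of $e^{-E}$ over all $S$ and all data is at most $e^{Cg}$. For $i\in S$, summing over $m_i$ gives a factor at most $e^{-w_i}(1+C\nu_i+4/\ell_i)\le C(1+\nu_i)$. For $i\notin S$ there are at most $C(1+\nu_i)$ values of $m_i$. These factors, with the choices of $S$ and of the ends, contribute at most $e^{Cg+c\nu/8}$. What remains is bounded by a product of $O(g)$ convergent geometric series.

The last assertion follows by taking $W=\lambda/2$. ∎

A *tail* is a subarc of a simple complete geodesic that starts on an ordinary edge and meets no other.

**Lemma 3.2.** *Consider lifted tails of length at most $u$ that start on a given lifted edge. The endpoints of those ending at depth at least $d$ lie in $C(1+u)e^{(u-d)/2}$ unit balls. The endpoints of those that never exceed depth $D$ lie in $C(1+u)e^D$ unit balls.*

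*Proof.* We may assume $u\ge d$. A tail has bounded length unless it lies in some $\hat A_i$. By Lemma 2.1, the tails that stay at distance at least $1$ from the axis remain within bounded distance of one perpendicular to the axis. They require $C(1+u)$ balls.

Any other tail ends either within distance $1$ of the axis, or at some distance $r$ on the far side. In the second case $u\ge w_i+r$ and $d\le w_i-r+1$, so $r\le(u-d)/2+1$. If the depth never exceeds $D$, then also $r\le w_i+1\le D+2$. The foot has moved by at most $u$, and the region so described is covered by $C(1+u)e^r$ unit balls. ∎

### 3.3. The lower bound

*Proof of Theorem 1.2.* Put
$$
T=\lfloor\log(1/\varepsilon)\rfloor,\qquad \Delta=\frac{T}{12(\kappa+1)}.
$$
We prove that the area is at most $e^{Cg-\Delta/4}$. We may assume that $\Delta$ is large. Every simple closed geodesic is approached by simple geodesics spiraling onto it, so we need only consider simple geodesics $\gamma$ that are not closed.

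Points of depth more than $\Delta/4$ have an $\varepsilon$-neighborhood of area at most $Cge^{-\Delta/4}$. So let $\gamma(0)$ have depth at most $\Delta/4$. Let $t$ be the first positive integer, up to $T$, for which $\gamma(t)$ or $\gamma(-t)$ has depth at least $\Delta$. If there is none, put $t=T$. Then $t\ge3\Delta/4$.

Suppose first that $\gamma[-t,t]$ meets no ordinary edge. It then lies in some $\hat A_i$, and Lemma 2.1 gives
$$
\sinh|r(0)|\le e^{-t}\sinh(w_i+1).
$$
If $w_i>\Delta/2$, this contradicts $|r(0)|\ge w_i-\Delta/4$. Hence $w_i\le\Delta/2$ and $t=T$, so $\gamma(0)$ is within $Ce^{-T/2}$ of $\sigma_i$. These points contribute area at most $Cge^{-T/2}$.

Otherwise, $\gamma[-t,t]$ consists of a trunk and two tails. Classify the arc by:

* the integer $t$;
* the lengths of the two tails, rounded up to integers $u_\pm$;
* the type of the trunk;
* the balls of Lemma 3.2 that contain the ends.

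Arcs in one class have lifts joining the same two unit balls. Their midpoints are therefore within $Ce^{-t}$ of a single segment of bounded length. So each class contributes area at most $Ce^{-t}$.

*Case I: one end has depth at least $\Delta$.* The trunk has length at most $2t-u_+-u_-+2$. For given $t$ and $u_\pm$, the two lemmas bound the number of classes by
$$
e^{Cg+t-(u_++u_-)/2}\cdot T^2e^{(u_++u_--\Delta)/2}=e^{Cg}T^2e^{t-\Delta/2}.
$$
The total contribution is at most $e^{Cg}T^5e^{-\Delta/2}$.

*Case II: neither end does.* Now $t=T$, and the depth never exceeds $\Delta+1$. Every collar crossed has $w_i\le\Delta+1$. For given $u_\pm$, the number of classes is at most
$$
e^{Cg+T/2+\kappa\Delta/2}\cdot T^2e^{2\Delta}\le e^{Cg}T^2e^{2T/3}.
$$
The total contribution is at most $e^{Cg}T^4e^{-T/3}$.

Since $T\le36g\Delta$, we have $T^5\le e^{Cg+\Delta/4}$. The theorem follows. ∎

An embedded disk of radius $\rho$ contains a concentric disk of radius $\rho/2$, of area at least $\rho^2/2$. Take $\varepsilon=\exp(-Cg(g+\log\frac1\rho))$ with $C$ large. By Theorem 1.2, some point of the smaller disk is at distance at least $\varepsilon$ from $BS(X)$. This proves the lower bound in Theorem 1.1.

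### 3.4. Three kinds of links

A *link* is a compact hyperbolic surface with two boundary geodesics: an entrance of length $e^{-w}$ and an exit of length $e^{-w'}$, where $w,w'\ge1$. A *route* is a simple geodesic arc from the entrance to the exit, orthogonal to both. Its *foot* is its initial point, an element of $\mathbb R/e^{-w}\mathbb Z$.

**Lemma 3.3.** *For all $w,w'\ge1$ there are links of the following kinds.*

1. *A **plain link**, with $|\chi|\le C$. For every $u\ge w+w'+C$, it has a route of length in $[u,u+1]$.*
2. *For each $T\ge1$, a **maze**, with $|\chi|\le CT$. For every $u\ge w+w'+T+C$, it has at least $ce^{0.9T}$ routes of length in $[u,u+1]$ whose feet are $e^{-w-T}$-separated.*
3. *A **switch**, with $|\chi|\le C$, depending on parameters $\vartheta_1,\dots,\vartheta_{1000}\in[0,1]$. For every $u\ge w+w'+C$, it has routes $\beta_1,\dots,\beta_{1000}$ of length in $[u-1,u+2]$. The foot of $\beta_k$ depends only on $\vartheta_k$. If $\vartheta_k$ is uniformly distributed, this foot has density at most $C$ relative to the uniform probability measure on the entrance.*

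*Proof.* Let $Q(w)$ be a pair of pants with cuffs $e^{-w},1,1$, whose last cuff is capped by a fixed one-holed torus. Its two boundaries are joined by a simple perpendicular of length $w+O(1)$. Each link will have the form $Q(w)\cup Y\cup Q(w')$, where $Y$ has two boundary geodesics of length $1$.

A simple arc of length $L$ across $Y$ extends to an embedded arc across the link, and so gives a route of length at most $w+w'+L+C$. Dehn twists about the unit boundary of $Q(w')$ preserve simplicity. Each twist changes the length by at most $1$, and iterating sends the length to infinity. So the route can be *delayed* to have length in $[u,u+1]$, for any $u\ge w+w'+L+C$. Gluing $Q(w)$ directly to $Q(w')$ proves the first part.

*The maze.* Let $Y_0$ be a two-holed torus whose boundaries have a small length $\ell_*$, and attach funnels to it. Consider a function equal to $1$ on $Y_0$ and falling to $0$ over the first unit of each funnel. Its Rayleigh quotient is $O(\ell_*)$. When the bottom of the spectrum is below $\frac14$, it equals $s(1-s)$, where $s>\frac12$ is the critical exponent [9, 10]. So we may fix $\ell_*\le1$ with $s>0.95$.

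For arbitrarily large $L$, more than $e^{0.94L}$ elements of $\pi_1(Y_0)$ then move a base point by at most $L$. Joining the base point to the two boundaries turns these elements into arcs of length at most $L+O(1)$. Each homotopy class of arcs arises $O(L^2)$ times. Hence we can fix $L$ such that at least $e^{0.9(L+1)}$ orthogeodesics of length at most $L$ lead from the first boundary of $Y_0$ to the second.

Glue these two boundaries together. By residual finiteness, the resulting closed surface has a finite cover with systole greater than $L$. Cut this cover along the preimage of the gluing curve. Using the gluing of the cover, join $n=\lceil T/(L+1)\rceil$ copies of the result in a row.

Any sequence of $n$ of our orthogeodesics, connected by arcs of the gluing curve, lifts to an arc across the row of length at most $n(L+1)$. This arc visits each copy once, along a segment too short to contain a loop, so it is embedded. Different sequences give different homotopy classes.

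Close each end of the row with a fixed connected surface that has one additional boundary geodesic, of length $1$. The result $Y$ has $|\chi|\le CT$. It carries at least $e^{0.9T}$ classes of simple arcs of length at most $T+C$.

Extend these arcs to routes and delay them. In the universal cover, the routes cross lifts of the unit boundary of $Q(w')$. These lifts are distinct modulo translation along the entrance, they lie within $w+T+C$ of the entrance, and they bound disjoint half-planes. By (2), the feet therefore lie in disjoint intervals of length at least $ce^{-w-T}$. A fixed proportion of the feet is thus $e^{-w-T}$-separated.

*The switch.* Take two copies of a fixed sphere with $1001$ holes of length $1$. Form $Y$ by gluing them along $1000$ of these holes, with twists $\vartheta_k$. At $\vartheta=0$, choose a simple arc of bounded length through the $k$-th gluing curve, and delay the resulting route. This defines the homotopy class of $\beta_k$. Its length changes by at most $1$ as $\vartheta_k$ varies, and the other twists do not affect it.

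A lift of $\beta_k$ crosses a lift of the $k$-th curve at distance $w+O(1)$ from the entrance. In the foot coordinate of that curve, the two ideal endpoints of the lifted exit have bounded positions, and they move at unit speed with $\vartheta_k$. By (2), the foot of $\beta_k$ moves monotonically with speed $\asymp e^{-w}$. This gives the density bound. ∎

### 3.5. The two tricks

Our surfaces contain closed geodesics $\sigma_0,\sigma_1,\sigma_2,\dots$, where $\sigma_n$ has length $e^{-w_n}$. A central piece lies between $\sigma_0$ and $\sigma_1$, and a link leads from each $\sigma_n$ to $\sigma_{n+2}$. The even and odd indices thus form two arms.

Fix a point $p$ in the universal cover. We start with half-planes $H_0,H_1$ that do not contain $p$. They are bounded by lifts of $\sigma_0,\sigma_1$ that are joined by the lift of a simple arc in the central piece. Given $H_n$, we choose $H_{n+2}\subset H_n$ to be the half-plane beyond a lifted route starting on $\partial H_n$. The lifts of a given route have feet spaced $e^{-w_n}$ apart, and any of them may be used.

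Let $J_n$ be the interval of directions at $p$ whose geodesic ends in $I(H_n)$. Here we use the forward end if $n$ is even and the backward end if $n$ is odd. Give $J_n$ the coordinate $\tau_n=\tau_{H_n}$, centered as in (1), and put $J_n^0=\{|\tau_n|\le1\}$.

By (1), the intervals $J_n$ and $J_n^0$ have angular size $\asymp e^{-\operatorname{dist}(p,H_n)}$, and $d\theta/d\tau_n$ has the same order on $J_n^0$. Suppose $J_m\subset J_n^0$ is short in the coordinate $\tau_n$. Then its middle third in that coordinate is contained in $J_m^0$. Indeed, $\tanh\frac12>\frac13$, and the change of coordinates is nearly affine.

We prescribe times $t_n$ in advance. The construction is *on schedule up to $N$* if
$$
J_{n+1}\subset J_n^0\quad(n<N),\qquad |\operatorname{dist}(p,H_n)-t_n|\le C_0\quad(n\le N).
$$

To keep errors from accumulating, we choose the route from $H_n$ with the *corrected* length $u=t_{n+2}-t_n-j$. Here $j$ is the integer nearest to $\operatorname{dist}(p,H_n)-t_n$. Suppose the route has length in $[u-1,u+2]$ and $J_{n+2}\subset J_n^0$. Comparing sizes by (1) and (2) gives
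$$
\operatorname{dist}(p,H_{n+2})=\operatorname{dist}(p,H_n)+u+O(1)=t_{n+2}+O(1).
$$
The constant here does not depend on $C_0$. We fix $C_0\ge2$ larger than it. From now on only the inclusions need checking, and each link has $O(1)$ possible corrected lengths.

*The relay trick.* The first trick hands the freedom of one arm to the other, at a bounded cost.

**Lemma 3.4.** *For every large enough absolute constant $K$, the following holds. Suppose*
$$
t_{n+1}\le t_n+w_n-K,\qquad t_{n+2}\ge t_n+w_n+w_{n+2}+K,
$$
*and the link from $\sigma_n$ is plain. Then a construction on schedule up to $n+1$ can be continued to $n+2$.*

*Proof.* The second inequality provides a route of the corrected length. In the coordinate $\tau_n$, the interval $J_{n+1}^0$ has length $\asymp e^{t_n-t_{n+1}}\ge e^Ke^{-w_n}$. The lifts of the route are spaced $e^{-w_n}$ apart, and their intervals are shorter than this spacing. So one of these intervals lies inside $J_{n+1}^0$. ∎

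*The growth trick.* In a relay the collars must get shallower. The second trick makes them deeper. Say that the pair $(n,n+1)$ has *size* $W$ if
$$
w_n=W,\qquad w_{n+1}=0.97W,\qquad t_{n+1}=t_n+0.98W .
$$

**Lemma 3.5.** *There is an absolute constant $W_*$ with the following property. Suppose $(n,n+1)$ has size $W\ge W_*$, the pair $(n+2,n+3)$ has size $1.04W$, and $t_{n+2}=t_{n+1}+1.065W$. Then there are links from $\sigma_n$ and $\sigma_{n+1}$, depending only on $W$ and with total $|\chi|\le CW$, for which every construction on schedule up to $n+1$ can be continued to $n+3$.*

*Proof.* Put $\ell=e^{-W}$, $\ell'=e^{-0.97W}$ and $T=0.1W$. We use a switch from $\sigma_n$, and a maze with parameter $T$ from $\sigma_{n+1}$. The scheduled route lengths are $2.045W$ and $2.0842W$. They exceed the thresholds $2.04W+C$ and $2.0788W+C$ of Lemma 3.3, even after correction.

For a corrected length in the maze, let $G\subset\mathbb R/\ell'\mathbb Z$ be the set of feet provided by Lemma 3.3. It is $e^{-1.07W}$-separated and has at least $ce^{0.9T}$ points.

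*Step 1: the change of coordinates.* Shift the foot coordinates on $J_n$ and $J_{n+1}$ so that their origins are lifts of fixed marked points of $\sigma_n$ and $\sigma_{n+1}$. Call the first coordinate $x$. Then $J_{n+1}$ is an interval $(a,a+h)$ with $h\asymp e^{-0.98W}$.

The exponentials of the two coordinates are Möbius functions of one another. So the second coordinate is
$$
F(x)=b+\log\frac{\sinh\frac12(x-a)}{\sinh\frac12(a+h-x)} .
$$
By choosing the lifts of the marked points, we may take $0\le a\le\ell$ and $0\le b\le\ell'$. On the middle third of the interval,
$$
F'\asymp1/h,\qquad (\log F')''\ge c/h^2. \tag{3}
$$
Only the three parameters $a,h,b$ depend on $p$ and on the earlier choices.

*Step 2: most feet work.* Fix $F$ and $G$. Say that $f\in\mathbb R/\ell\mathbb Z$ *hits* if it has a representative $x$ in the middle quarter of $(a,a+h)$ such that $F(x)$ is within $\frac12e^{-1.07W}$ of $G$ modulo $\ell'$. We claim that the proportion of $f$ that do not hit is at most $Ce^{-0.01W}$.

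Let $\varphi:\mathbb R/\mathbb Z\to[0,1]$ be the sum of tent functions of height $1$ and half-width $\frac12e^{-T}$, centered at the points of $G/\ell'$. Its mean $q$ is at least $ce^{-0.01W}$. Since $|\varphi'|\le2e^T$, the Cauchy–Schwarz inequality gives
$$
\sum_{k\ne0}|\hat\varphi(k)|\le e^T .
$$

There are $N\asymp e^{0.02W}$ integers $j$ for which $[j\ell,(j+1)\ell]$ lies in the middle quarter. For these $j$ and for $y\in[0,1]$, put
$$
f_j(y)=F\big((j+y)\ell\big)/\ell' .
$$
By (3), $f_j'\asymp e^{0.95W}$. In particular, $\int_0^1(\varphi(f_j)-q)^2\,dy\le Cq$.

For $i\ne j$, the ratio $Z=f_i'/f_j'$ satisfies $Z\asymp1$. By (3), it is monotone, with
$$
|Z'|\ge c\,\ell^2/h^2\ge ce^{-0.04W}.
$$
For nonzero integers $k,k'$, the phase $kf_j+k'f_i$ has derivative $f_j'\cdot(k+k'Z)$. The set where $|k+k'Z|\le e^{-W/2}$ is an interval of length at most $Ce^{-0.46W}$. Outside it, the reciprocal of the derivative has supremum and total variation at most $Ce^{-0.45W}$, because $F'$ is log-convex and $Z$ is monotone. Integration by parts gives
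$$
\Big|\int_0^1e^{2\pi\sqrt{-1}\,(kf_j+k'f_i)}\,dy\Big|\le Ce^{-0.45W}.
$$
Expanding $\varphi-q$ in its Fourier series, we obtain
$$
\int_0^1\Big(\sum_j\big(\varphi(f_j)-q\big)\Big)^2dy\le CNq+CN^2e^{2T-0.45W}.
$$
If $y\ell$ does not hit, the inner sum equals $-Nq$. The set of such $y$ therefore has measure at most
$$
\frac C{Nq}+\frac{Ce^{-0.25W}}{q^2}\le Ce^{-0.01W},
$$
as claimed.

*Step 3: one switch for all points.* Choose $\vartheta_1,\dots,\vartheta_{1000}$ independently and uniformly. Fix $F$ and the two corrected lengths. By Step 2 and Lemma 3.3, the probability that none of the $1000$ feet hits is at most $Ce^{-10W}$.

The admissible triples $(a,h,b)$ have an $e^{-3W}$-net with at most $Ce^{9W}$ points, and there are $O(1)$ pairs of corrected lengths. So for large $W$, there is a choice of twists for which some foot hits in each of these cases. Fix such a choice.

Moving the parameters by $e^{-3W}$ changes $F$ by $O(e^{-2W})$ on the middle third. Hence, for *every* admissible $F$, some lifted route of the switch has its foot $x$ in the middle third of $J_{n+1}$, with $F(x)$ within $e^{-1.07W}$ of a lifted foot of the maze.

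Use these two lifted routes to define $H_{n+2}$ and $H_{n+3}$. In the coordinate $F$, the interval $J_{n+2}$ is essentially centered at $F(x)$ and has length $\asymp e^{-1.065W}$. The interval $J_{n+3}$ has length $\asymp e^{-2.0842W}$, and its center is within $e^{-1.07W}$ of $F(x)$. For large $W$ it follows that $J_{n+2}\subset J_{n+1}^0$ and $J_{n+3}\subset J_{n+2}^0$. ∎

### 3.6. The upper bound

We fix a large constant $K$ as in Lemma 3.4. We first need a disk all of whose points have a construction on schedule up to $1$. There are two ways to obtain one.

*Starting from a small disk.* Suppose that $W_0=\log\frac1\rho-2K$ is at least $W_*$ and is large compared with $K$. Give $(0,1)$ size $W_0$, with $t_0=W_0+K$, and use a plain link as the central piece.

Take a lifted route of length in $[t_0+t_1,t_0+t_1+1]$, and let $H_0,H_1$ be the half-planes beyond its ends. Let $o$ be the point of the route at distance $t_0$ from $H_0$.

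If $p$ is within $\rho=e^{-t_0-K}$ of $o$, then the centers of $J_0$ and $J_1$ are $O(\rho)$ apart. Hence $J_1\subset J_0^0$, and the construction is on schedule up to $1$. The disk $B(o,\rho)$ embeds. Indeed, every closed geodesic of the central piece is longer than $2\rho$, and the standard collars of short geodesics outside this piece do not meet it.

*Starting from a disk of radius $R$.* In this paragraph, constants may depend on $R$. Fix $W_0\ge W_*$ large, and put $k=\lceil e^{1.005W_0}\rceil$.

Take a pair of pants with cuffs $1/k,1/k,1$, and its $k$-fold cyclic cover in which the first two cuffs unwrap. In the cover, the first cuff $\alpha$ has length $1$ and an embedded half-collar of width $\log k+O(1)$. It is joined to $k$ other unit cuffs by simple perpendiculars of length $\log k+O(1)$, whose feet are $1/k$ apart.

Attach $Q(W_0)$ and the even arm to $\alpha$. Attach $Q(0.97W_0)$ and a copy of the odd arm to each of the $k$ other cuffs. Cap the remaining boundary. The disk of radius $R$ centered in the half-collar at distance $2R+2$ from $\alpha$ is embedded.

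For $p$ in a lift of this disk, choose $H_0$ beyond the lift of $\alpha$. We use a lift of the perpendicular across $Q(W_0)$ whose foot is within $1$ of the foot of $p$. Set $t_0=\operatorname{dist}(p,H_0)=W_0+O(1)$. Only differences of times enter Lemmas 3.4 and 3.5, so $t_0$ may depend on $p$.

The backward endpoints of the directions in $J_0^0$ have feet on the lift of $\alpha$. These feet fill an interval of length at least $ce^{-W_0}$, which is much larger than $1/k$, at bounded distance from the foot of $p$. This interval therefore contains the entire projection of a lift of one of the $k$ cuffs. Beyond that lift there is a lift of $\sigma_1$ within $1.975W_0+O(1)$ of $p$. Twisting about the cuff changes this distance by at most $1$ at a time, so we can bring it within $1$ of $t_0+0.98W_0$. This gives a construction on schedule up to $1$, of size $W_0$.

*The arms.* Let $\mu>0$ be a small constant, depending on $R$ in the second case. Apply the growth trick until we first reach a pair $(n,n+1)$ of size $W\ge\mu g$. If $W_0\ge\mu g$, no growth is needed. The sizes increase geometrically, so the links used have total $|\chi|\le C\mu g$.

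Now put $w_{n+2}=0.9W$ and
$$
t_{i+1}=t_i+w_i-K,\qquad w_{i+2}=w_{i+1}-3K\qquad(i\ge n+1).
$$
The hypotheses of Lemma 3.4 hold at $n$ and at every later index. Apply it $M=\lfloor\mu g/6K\rfloor$ times, and let $N$ be the last index reached. All the new depths are at least $0.4W$, so for large $g$,
$$
t_{N-1}\ge(M-1)\,W/4\ge c\,g\,(g+W_0).
$$

If $\mu$ is small and $g$ is large, everything built so far has $|\chi|\le g$, counting all copies of the odd arm. Cap the free ends so as to obtain a closed surface $X$ of genus exactly $g$.

*The simple geodesic.* Let $p$ be any point of the starting disk. Join an ideal endpoint of $\partial H_{N-1}$ to one of $\partial H_N$ by a geodesic. Since $J_N\subset J_{N-1}$, the two endpoints subtend an angle $\pi-O(e^{-t_{N-1}})$ at $p$. So this geodesic passes within $Ce^{-t_{N-1}}$ of $p$.

Its projection to $X$ is the geodesic representative of a curve that follows the chosen routes and then spirals onto $\sigma_{N-1}$ and $\sigma_N$. That curve visits each piece at most once, along a simple arc, so it can be taken to be embedded. The geodesic is therefore simple, and $BS(X)$ is $Ce^{-t_{N-1}}$-dense in the disk.

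The first start proves the upper bound of Theorem 1.1 for large $g$ and all $\rho$ below an absolute constant. The second start proves the last assertion of the theorem. With $R=1$, it also covers the remaining values of $\rho$. For bounded $g$, the trivial estimate $\delta(g,\rho)\le\rho$ is enough after decreasing $c$. This completes the proof of Theorem 1.1. ∎

## 4. Corollaries

### 4.1. The area of a neighborhood

Let $a(g,\varepsilon)$ be the supremum, over closed surfaces of genus $g$, of the area of the $\varepsilon$-neighborhood of the Birman–Series set.

**Corollary 4.1.** *For all large $g$ and all $0<\varepsilon<1$,*
$$
\min\big(c,\ e^{cg}\varepsilon^{C/g}\big)\le a(g,\varepsilon)\le e^{Cg}\varepsilon^{c/g}.
$$

*Proof.* The upper bound is Theorem 1.2. For the lower bound, take $r\ge\log2$. Section 3.6 gives a constant $c_1>0$ and an embedded disk of radius $e^{-r}$ that lies in the $\varepsilon$-neighborhood whenever $\log\frac1\varepsilon\le c_1g(g+r)$. Choose
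$$
r=\max\Big(\log2,\ \frac{\log(1/\varepsilon)}{c_1g}-g\Big).
$$
The disk has area at least $e^{-2r}$. ∎

So these neighborhoods become uniformly small precisely when $\log\frac1\varepsilon$ exceeds a constant multiple of $g^2$. Each individual Birman–Series set has Hausdorff dimension $1$ [2]. By contrast, the best covering exponent that holds uniformly over moduli space is $2-\Theta(1/g)$.

### 4.2. Infinite genus

*Proof of Corollary 1.3.* Start from a small disk as in Section 3.6, and apply the growth trick indefinitely. The resulting surface is complete and has two ends. Apart from the pieces $Q(w)$, it is assembled from finitely many compact pieces up to isometry, so it has a pants decomposition with bounded cuffs.

For every point $p$ of the disk, the nested intervals $J_n$ shrink to a single direction. The geodesic through $p$ in that direction represents the bi-infinite concatenation of the chosen routes. This curve visits each piece once and can be taken to be embedded, so the geodesic is simple. ∎
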